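\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{fct}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\PDT}{PDT}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fold}{fold}

\title{Small and misleading folding directions of boolean functions}
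\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The greedy approach to the log-rank conjecture for XOR functions looks for a direction $\gamma\neq 0$ in which the Fourier support $\cS$ of a boolean function has a large overlap $\cS\cap(\cS+\gamma)$ with its own translate. Hatami, Hosseini, Lovett, and Ostuni (ICALP'24) found functions for which all such overlaps have size $O(|\cS|^{5/6})$. Tarannikov (arXiv'26) lowered this to $O(|\cS|^{1/2})$, which is the limit of the addressing functions used in both works.

We construct explicit boolean functions for which all overlaps have size $O(|\cS|^{1/6})$. They are restrictions of the Arf invariant to affine spaces of nondegenerate quadratic forms. We also refute the adaptive greedy algorithm itself, a problem left open by Tarannikov. On an explicit function of parity decision tree depth $O(\log|\cS|)$, it makes $\Omega(|\cS|^{1/2})$ queries on every input, and this is optimal up to a logarithmic factor.
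\end{abstract}

\section{Introduction}

The \emph{log-rank conjecture} of Lov\'asz and Saks \cite{LS93} asserts that the deterministic communication complexity of a boolean matrix is at most polylogarithmic in its real rank. The bounds of Lovett \cite{Lov16} and of Sudakov and Tomon \cite{ST23} are roughly the square root of the rank.

A much studied special case is that of \emph{XOR functions}, whose matrices have entries $f(x+y)$ for some $f:\F_2^n\to\{-1,1\}$. Here the rank is the size of the Fourier support $\cS=\supp(\widehat f)$, and the communication complexity is polynomially related to the parity decision tree depth $\PDT(f)$ \cite{HHL18}. The conjecture therefore takes the following form.

\begin{conjecture}[XOR log-rank conjecture]\label{conj:xor}
Every $f:\F_2^n\to\{-1,1\}$ with Fourier support $\cS$ satisfies $\PDT(f)\le\polylog(|\cS|)$.
\end{conjecture}

It is known that $\PDT(f)=O(\sqrt{|\cS|})$ \cite{TWXZ13,STV14}.

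\subsection{Folding}

Querying a parity $\gamma$ identifies each character $\alpha$ with $\alpha+\gamma$. When both lie in $\cS$, they are said to \emph{fold} in the direction $\gamma$. We write
\[
\fold(f,\gamma)=|\cS\cap(\cS+\gamma)|
\qquad\text{and}\qquad
\fold(f)=\max_{\gamma\ne0}\fold(f,\gamma).
\]
Thus $\fold(f)$ is the maximum of $|(\cS+\gamma_1)\cap(\cS+\gamma_2)|$ over distinct $\gamma_1,\gamma_2$. Whatever the answer to the query, the sparsity drops by at least $\fold(f,\gamma)/2$ and at most $\fold(f,\gamma)$.

The greedy approach, which originates with Montanaro and Osborne \cite{MO09}, repeatedly queries a direction with the largest fold. A general guarantee $\fold(f)\ge|\cS|/\polylog(|\cS|)$ would prove Conjecture~\ref{conj:xor}. A guarantee $\fold(f)=\Omega(|\cS|^\theta)$ with $\theta<1$ would give $\PDT(f)=O(|\cS|^{1-\theta})$.

\subsection{Folding below the square root}

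Hatami, Hosseini, Lovett, and Ostuni \cite{HHLO24} constructed functions with $\fold(f)=O(|\cS|^{5/6})$, and noted that their exponent can be brought arbitrarily close to $4/5$. Tarannikov \cite{Tar26} obtained $\fold(f)=O(|\cS|^{1/2})$, which to our knowledge is the best previous bound.

The exponent $1/2$ is a natural candidate for the truth, since $\theta=1/2$ would recover exactly the known bound on $\PDT(f)$. It is also the limit of the earlier method. Both works use addressing functions whose addresses are disjoint affine subspaces. If the largest codimension among these subspaces is $c$, then some direction has fold at least $2^c$. On the other hand, there are at most $2^c$ subspaces, so the sparsity is $O(4^c)$. Our main result shows that general boolean functions can fold far less.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal-main}
There are explicit boolean functions with arbitrarily large Fourier support $\cS$ such that
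\[
|(\cS+\gamma_1)\cap(\cS+\gamma_2)|=O\bigl(|\cS|^{1/6}\bigr)
\]
for all distinct $\gamma_1,\gamma_2$.
\end{theorem}

Hence $\theta\le 1/6$. In particular, iterating a worst-case guarantee on the largest fold cannot even reprove the square-root bound on $\PDT(f)$. We do not know whether $1/6$ is the optimal exponent; see Section~\ref{sec:conc}.

The input to our function is a quadratic form over $\F_2$, and the output is the sign of its bias. This reduces the problem to constructing an \emph{affine} space of nondegenerate alternating forms that varies enough at every nonzero vector. The reduction is an instance of the known correspondence between plateaued functions and families of bent functions (see \cite{HPWZ18}). Affine spaces of nonsingular alternating matrices have been studied with the different goal of maximizing their dimension \cite{dSP23}. We also use two classical ingredients, Gold's forms \cite{Gol68} and the Hermitian form of a quadratic field extension. The space we assemble from them appears to be new.

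\subsection{Refuting the adaptive greedy approach}

A bound on $\fold(f)$ controls only the first step of the greedy algorithm, because restrictions of $f$ may fold much better than $f$. Tarannikov \cite{Tar26} points this out and leaves the refutation of adaptive greedy strategies open. We give a function on which the algorithm is provably slow.

\begin{theorem}[Informal version of Theorem~\ref{thm:greedy}]\label{thm:informal-greedy}
There are explicit boolean functions with arbitrarily large Fourier support $\cS$ and $\PDT(f)=O(\log|\cS|)$ on which the greedy algorithm makes at least $\sqrt{|\cS|}/8$ queries. This holds for every input and every way of breaking ties.
\end{theorem}

By a theorem of Sanyal \cite{San19}, the algorithm never makes more than $O(\sqrt{|\cS|}\log|\cS|)$ queries. Our function is obtained by attaching decoy variables to Tarannikov's addressing function.

\paragraph{Overview.} Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:small} proves Theorem~\ref{thm:informal-main}, and Section~\ref{sec:greedy} proves Theorem~\ref{thm:informal-greedy}. Section~\ref{sec:conc} discusses the remaining gap and proves an obstacle to lower bounds on $\fold(f)$.

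\section{Preliminaries}\label{sec:prelim}

\paragraph{Boolean analysis.}
A real function $f$ on a finite $\F_2$-vector space has a unique expansion $f=\sum_\alpha\widehat f(\alpha)(-1)^{\alpha(\cdot)}$, where $\alpha$ ranges over the dual space. The \emph{Fourier support} is $\{\alpha:\widehat f(\alpha)\ne0\}$, and its size is the \emph{sparsity}. We also allow the domain to be an affine space, which we identify with $\F_2^n$ by choosing an origin and a basis. These choices do not affect the sparsity, $\fold(f)$, or $\PDT(f)$.

\paragraph{Decision trees.}
A parity decision tree adaptively queries linear functionals of the input until the value of $f$ is determined, and $\PDT(f)$ is the least depth of such a tree. For $C\ge1$, call the tree \emph{$C$-greedy} if the following holds: whenever the current restriction $g$ has sparsity at least two, the tree queries a direction $\gamma\ne0$ with $\fold(g,\gamma)\ge\fold(g)/C$. If $g$ is a nonconstant signed character, the tree queries that character. The greedy algorithm is the case $C=1$.

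\paragraph{Finite fields.}
All fields are finite and have characteristic two. The trace $\Tr=\Tr_F:F\to\F_2$ is $\F_2$-linear and satisfies $\Tr(x^2)=\Tr(x)$. The pairing $\Tr(xy)$ is nondegenerate. If $F$ is a quadratic extension of $E$, then $\Tr_F$ vanishes on $E$. We write $x^{2^{-i}}$ for the inverse of the automorphism $x\mapsto x^{2^i}$.

\paragraph{Quadratic forms.}
Let $V$ be a finite $\F_2$-vector space. An $\F_2$-bilinear form $B:V\times V\to\F_2$ is \emph{alternating} if $B(v,v)=0$ for all $v$; it is then symmetric. Its \emph{radical} is $\{u:B(u,\cdot)=0\}$, and $B$ is \emph{nondegenerate} if the radical is $\{0\}$. A \emph{quadratic form} is a function $Q:V\to\F_2$ whose \emph{polar form}
\[
B_Q(u,v)=Q(u+v)+Q(u)+Q(v)
\]
is bilinear. The map $Q\mapsto B_Q$ is a linear surjection onto the alternating forms, and its kernel consists of the linear functionals.

\begin{fct}\label{fct:gauss}
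Let $N$ be the radical of $B_Q$. The sum $\sum_{t\in V}(-1)^{Q(t)}$ equals $\pm\sqrt{|V||N|}$ if $Q$ vanishes on $N$, and equals $0$ otherwise.
\end{fct}

Indeed, the square of the sum is $\sum_{u,t}(-1)^{Q(u)+B_Q(u,t)}=|V|\sum_{u\in N}(-1)^{Q(u)}$, and $Q$ is linear on $N$.

\section{Only small folding directions}\label{sec:small}

This section proves the following precise form of Theorem~\ref{thm:informal-main}.

\begin{theorem}\label{thm:main}
Let $k=2^d$ with $d\ge1$, and let $n=6kd+5k+1$. There is an explicit function $f:\F_2^n\to\{-1,1\}$ whose Fourier support satisfies $|\cS|=2^{6k-2}$ and
\[
|(\cS+\gamma_1)\cap(\cS+\gamma_2)|\le2^{k+13}\le 2^{14}|\cS|^{1/6}
\]
for all distinct $\gamma_1,\gamma_2\in\F_2^n$.
\end{theorem}

We begin with the reduction to linear algebra. Let $\cA=B_0+\cL$ be an affine space (over $\F_2$) of alternating forms on $V$, with direction space $\cL$. Define
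\[
R_\cA(u)=\{v\in V: L(u,v)=0\text{ for all }L\in\cL\}
\qquad\text{and}\qquad
\rho(\cA)=\max_{u\ne0}|R_\cA(u)|.
\]

\begin{lemma}\label{lem:arf}
Suppose that every form in $\cA$ is nondegenerate. On the affine space of quadratic forms $\{Q:B_Q\in\cA\}$, which has dimension $\dim V+\dim\cL$, define
\[
f(Q)=|V|^{-1/2}\sum_{t\in V}(-1)^{Q(t)}.
\]
Then $f$ takes values in $\{-1,1\}$, has sparsity $|V|$, and satisfies $\fold(f)\le\rho(\cA)$.
\end{lemma}

The value $f(Q)$ is the Arf invariant of $Q$, written as a sign.

\begin{proof}
The function is boolean by Fact~\ref{fct:gauss}. Write its domain as $Q_0+\cP$, where $\cP=\{P:B_P\in\cL\}$. For $t\in V$, let $\alpha_t$ be the linear functional $P\mapsto P(t)$ on $\cP$. These functionals are distinct, because $\cP$ contains all linear functionals on $V$. Therefore
\[
f(Q_0+P)=\sum_{t\in V}|V|^{-1/2}(-1)^{Q_0(t)}\,(-1)^{\alpha_t(P)}
\]
is the Fourier expansion of $f$, and $\cS=\{\alpha_t:t\in V\}$.

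Fix $\gamma\ne0$, and suppose that $\alpha_t+\alpha_{t+u}=\gamma$. Then $u\ne0$. Also $P(u)=\gamma(P)$ for every linear $P$, so $u$ is determined by $\gamma$. For general $P\in\cP$, the equation reads
\[
B_P(u,t)=\gamma(P)+P(u).
\]
Any two solutions $t$ thus differ by an element of $R_\cA(u)$, which gives $\fold(f,\gamma)\le|R_\cA(u)|$.
\end{proof}

So we want $\rho(\cA)$ to be small compared with $|V|$. The simplest choice already matches the previous record.

\begin{example}[The plane]\label{ex:plane}
Let $F$ be a field of size $q$, let $V=F^2$, and let $\cA$ consist of the forms $\Tr(a(u_1v_2+u_2v_1))$ with $\Tr(a)=1$. They are nondegenerate since $a\ne0$. Here $R_\cA(u)=\{v:u_1v_2+u_2v_1\in\F_2\}$, so $\rho(\cA)=2q=2|V|^{1/2}$.
\end{example}

In this example, all nonzero forms in the linear span of $\cA$ are nondegenerate. By Nyberg's bound \cite{Nyb91}, such a span has dimension at most $\frac12\dim V$, which forces $\rho(\cA)\ge|V|^{1/2}$. To do better, we must let $\cL$ contain nonzero degenerate forms.

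We will retain one feature of the example. Say that $\cA$ is \emph{admissible over $F$} if $V$ is an $F$-vector space and every $B\in\cA$ is nondegenerate and satisfies
\begin{equation}\label{eq:adm}
B(v,\lambda v)=0\qquad\text{for all }v\in V,\ \lambda\in F.
\end{equation}
Applying \eqref{eq:adm} to $u+v$ gives the first identity below, and the second follows from it:
\begin{equation}\label{eq:adm2}
B(\lambda u,v)=B(u,\lambda v)\quad\text{and}\quad B(\lambda v,\lambda'v)=0
\qquad\text{for all }u,v\in V,\ \lambda,\lambda'\in F.
\end{equation}

The construction has two steps, and $\rho$ stays $O(q)$ in both. The first replaces $F^2$ by $F^4$. The Pfaffian of a $4\times4$ matrix is only quadratic in the entries, so we can make its trace identically $1$ on a large affine space.

\begin{lemma}\label{lem:base}
For every field $F$ of size $q=2^k$, there is an affine space $\cA$ of forms on $F^4$ that is admissible over $F$, has dimension $3k-1$, and satisfies $\rho(\cA)\le2^{13}q$.
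\end{lemma}

\begin{proof}
For $a,z\in F^3$, let
\[
M(a,z)=\begin{pmatrix}
0&a_3&a_2&z_1\\
a_3&0&a_1&z_2\\
a_2&a_1&0&z_3\\
z_1&z_2&z_3&0
\end{pmatrix},
\qquad\text{so that}\qquad
\det M(a,z)=(a_1z_1+a_2z_2+a_3z_3)^2 .
\]
Define the $\F_2$-linear map $\zeta:F^3\to F^3$ by $\zeta_i(a)=a_i^{2^i}+a_i^{2^{-i}}$ for $i=1,2,3$. Let $\cA$ consist of the forms
\[
(u,v)\mapsto\Tr\bigl(u^{\mathsf T}M\bigl(a,\zeta(a)+(1,0,0)\bigr)v\bigr),
\qquad a\in F^3,\quad\Tr(a_1)=1 .
\]
They satisfy \eqref{eq:adm}, since the matrices are symmetric with zero diagonal. The element $a_i^{2^i+1}$ is the $2^i$-th power of $a_i\cdot a_i^{2^{-i}}$, so $\Tr(a_i\zeta_i(a))=0$. For $z=\zeta(a)+(1,0,0)$ we therefore have
\[
\Tr(a_1z_1+a_2z_2+a_3z_3)=\Tr(a_1)=1 .
\]
Hence the matrix is invertible, and the form is nondegenerate.

The direction space $\cL$ consists of the $q^3/2$ forms given by the matrices $M(a,\zeta(a))$ with $\Tr(a_1)=0$. Fix $u\ne0$, and set
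\[
Z=\{a\in F^3:M(a,\zeta(a))\,u=0\}.
\]
The map $L\mapsto L(u,\cdot)$ on $\cL$ has a kernel of size at most $|Z|$, so its image has size at least $q^3/(2|Z|)$. Since $R_\cA(u)$ is the annihilator of this image in $F^4$, we get $|R_\cA(u)|\le2q|Z|$. It remains to show that $|Z|\le2^{12}$.

\begin{itemize}[leftmargin=1.7cm]
\item[\textbf{Case 1:}] $u_4\ne0$.

The first three rows give $\zeta_i(a)=\ell_i(a)$ on $Z$, for some $F$-linear forms $\ell_1,\ell_2,\ell_3$. Raising the $i$-th equation to the power $2^i$ yields
\[
a_i^{4^i}=a_i+\ell_i(a)^{2^i}\qquad\text{for all }a\in Z.
\]
The right side has total degree at most $2^i<4^i$. Every function $Z\to F$ is given by a polynomial, and each use of one of these equations replaces a monomial by terms of lower total degree. So the $F$-vector space of functions on $Z$ is spanned by the monomials in which each $a_i$ has degree less than $4^i$. This space has dimension $|Z|$, whence $|Z|\le4\cdot16\cdot64=2^{12}$.

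\item[\textbf{Case 2:}] $u_4=0$.

The first three rows say that $a_iu_j=a_ju_i$ for all $i,j\le 3$. Thus $a=\mu(u_1,u_2,u_3)$ for some $\mu\in F$. The eighth power of the equation in the last row is
\[
\sum_{i=1}^3u_i^8\Bigl((\mu u_i)^{2^{3+i}}+(\mu u_i)^{2^{3-i}}\Bigr)=0 .
\]
The six exponents of $\mu$ are distinct, and some $u_i$ is nonzero. So $\mu$ is a root of a nonzero polynomial of degree at most $64$, and $|Z|\le64$. \qedhere
\end{itemize}
\end{proof}

The second step adjoins a new coordinate and couples it freely to all the old ones. Condition \eqref{eq:adm} ensures that no such coupling makes the form degenerate. The price is that \eqref{eq:adm} survives only over a subfield.

\begin{lemma}\label{lem:extend}
Let $F$ be a quadratic extension of $E$, and let $\cA$ be an affine space of forms on $V$ that is admissible over $F$. Then there is an affine space $\cA'$ of forms on $V\oplus F$ that is admissible over $E$, has dimension $\dim\cA+\dim_{\F_2}V$, and satisfies
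\[
\rho(\cA')\le\max\{\rho(\cA),|F|\}.
\]
\end{lemma}

\begin{proof}
Write $\overline\lambda=\lambda^{|E|}$, and let $H(\lambda,\lambda')=\Tr_F(\lambda\overline{\lambda'})$. This form on $F$ is nondegenerate. For $\mu\in E$ we have $\mu\lambda\overline\lambda\in E$, and so $H(\lambda,\mu\lambda)=0$.

For $B\in\cA$ and an $\F_2$-linear functional $\varphi:V\to\F_2$, define
\[
B^\varphi\bigl((v,\lambda),(v',\lambda')\bigr)=B(v,v')+\varphi(\lambda'v+\lambda v')+H(\lambda,\lambda').
\]
Let $\cA'$ be the set of all these forms. It is an affine space of the stated dimension. When $(v',\lambda')=\mu(v,\lambda)$ with $\mu\in E$, each of the three terms vanishes. So \eqref{eq:adm} holds over $E$, and in particular the forms are alternating.

Next we check nondegeneracy. Since $B$ is nondegenerate, there is $c\in V$ with $\varphi=B(c,\cdot)$. By \eqref{eq:adm2},
\[
B(v+\lambda c,\,v'+\lambda'c)=B(v,v')+\varphi(\lambda'v+\lambda v').
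\]
Moreover, $\lambda'(v+\lambda c)+\lambda(v'+\lambda'c)=\lambda'v+\lambda v'$. Together these give
\begin{equation}\label{eq:shear}
B^\varphi\bigl((v+\lambda c,\lambda),(v'+\lambda'c,\lambda')\bigr)=B(v,v')+H(\lambda,\lambda').
\end{equation}
After an invertible change of variables, $B^\varphi$ is thus the direct sum of two nondegenerate forms.

Finally, the direction space of $\cA'$ consists of the forms $L(v,v')+\varphi(\lambda'v+\lambda v')$, where $L\in\cL$ and $\varphi$ vary independently. Hence
\[
R_{\cA'}(v,\lambda)=\{(v',\lambda'):v'\in R_\cA(v)\text{ and }\lambda'v=\lambda v'\}.
\]
If $\lambda\ne0$, then $\lambda'$ determines $v'$, so this set has at most $|F|$ elements. If $\lambda=0$ and $v\ne0$, then $\lambda'=0$, so it has $|R_\cA(v)|\le\rho(\cA)$ elements.
\end{proof}

We now apply the second step along an entire tower of subfields.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
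Let $F_0\supset F_1\supset\dots\supset F_d=\F_2$ be the fields with $|F_i|=2^{k/2^i}$. Lemma~\ref{lem:base} gives a space $\cA_0$ on $V_0=F_0^4$. For $i=0,\dots,d-1$, apply Lemma~\ref{lem:extend} to $\cA_i$ to obtain a space $\cA_{i+1}$ on $V_{i+1}=V_i\oplus F_i$ that is admissible over $F_{i+1}$. For every $i$ we then have
\[
\rho(\cA_i)\le2^{k+13}\qquad\text{and}\qquad\dim_{\F_2}V_i=6k-2k/2^i .
\]
Lemma~\ref{lem:arf}, applied to $\cA_d$, yields a boolean function with sparsity $2^{6k-2}$ and $\fold(f)\le2^{k+13}$. Its number of variables is
\[
(6k-2)+(3k-1)+\sum_{i=0}^{d-1}\bigl(6k-2k/2^i\bigr)=6kd+5k+1. \qedhere
\]
\end{proof}

\begin{remark}\label{rmk:many}
The functions above have $n=\polylog(|\cS|)$, whereas those of \cite{HHLO24,Tar26} have $n=|\cS|^{\Omega(1)}$. We can reach the latter regime with an arbitrarily small loss in the exponent.

Fix $\ell\ge1$, take $d\ge\ell$, and stop the tower at $V_\ell=V_{\ell-1}\oplus F$, where $F=F_{\ell-1}$ and $E=F_\ell$. Introduce one new variable for each additive coset of $E$ in $F$, and for $B_Q\in\cA_\ell$ set
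\[
f'(Q,y)=|V_\ell|^{-1/2}\sum_{(v,\lambda)\in V_\ell}(-1)^{Q(v,\lambda)+y_{\lambda+E}} .
\]
By \eqref{eq:shear}, we may write $Q(v+\lambda c,\lambda)=Q_1(v)+Q_2(\lambda)$, where $Q_1$ and $Q_2$ have polar forms $B$ and $H$. The sum over $v$ contributes $\pm|V_{\ell-1}|^{1/2}$. The form $H$ vanishes on $E\times E$, so $Q_2$ is linear on $E$ and $E$ is its own orthogonal complement. Hence the linear functional $\mu\mapsto Q_2(\mu)+H(\lambda,\mu)$ on $E$ is zero for exactly one coset $\lambda+E$. That coset contributes $\pm|E|=\pm|F|^{1/2}$ to the sum over $\lambda$, and all others contribute $0$. So $f'$ is boolean.

The Fourier support of $f'$ is $\{(\alpha_{(v,\lambda)},e_{\lambda+E})\}$, where the $e$'s are standard basis vectors. Dropping the second coordinate is injective on this set, so $\fold(f')\le2^{k+13}$. The sparsity is $2^{(6-2^{1-\ell})k}$, and the support spans a space of dimension at least $2^{k/2^\ell}$. Thus for every $\varepsilon>0$ there are boolean functions with largest fold $O(|\cS|^{1/6+\varepsilon})$ whose Fourier support has dimension $|\cS|^{\Omega(\varepsilon)}$.
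\end{remark}

\section{Many misleading folding directions}\label{sec:greedy}

We turn to the actual behavior of the greedy algorithm. The precise form of Theorem~\ref{thm:informal-greedy} also covers algorithms that only approximately maximize the fold.

\begin{theorem}\label{thm:greedy}
Let $q=2^k$, and let $C\ge 1$ be a power of two with $4C\le q$. There is an explicit boolean function $f$ with $|\cS|=4q^2$ and $\PDT(f)\le2k+2$ such that every $C$-greedy tree for $f$ makes at least
\[
\frac{q}{4C}=\frac{\sqrt{|\cS|}}{8C}
\]
queries on every input.
\end{theorem}

Let $F$ be the field of size $q$. The affine space $X=\{(a,b)\in F^2:\Tr(a)=1\}$ is partitioned by the affine subspaces
\[
A_j=\{(a,b)\in X:b=ja\},\qquad j\in F.
\]
Up to a change of coordinates, this is the partition used in \cite{Tar26}, where the following properties also appear.

\begin{claim}\label{claim:spread}
The Fourier support of the indicator of $A_j$ is a linear subspace $W_j$ of size $q$. Every nonzero vector lies in at most two of these subspaces, and $|W_j\cap W_{j'}|=2$ for $j\ne j'$.
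\end{claim}

\begin{proof}
Up to sign, the characters of $X$ are $(-1)^{\Tr(wa+\lambda b)}$, indexed by $(w,\lambda)\in(F/\F_2)\times F$. The indicator of $A_j$ is $q^{-1}\sum_{\lambda\in F}(-1)^{\Tr(\lambda ja+\lambda b)}$, so $W_j=\{(\lambda j+\F_2,\lambda):\lambda\in F\}$. If a nonzero vector $(w+\F_2,\lambda)$ lies in $W_j$, then $\lambda\ne0$ and $j\in\{w/\lambda,(w+1)/\lambda\}$. The intersection $W_j\cap W_{j'}$ corresponds to the two solutions of $\lambda(j+j')\in\F_2$.
\end{proof}

Split $F$ into $m=q/(4C)$ blocks of size $4C$, and let $i(j)$ denote the block containing $j$. Give each address $j$ a variable $y_j$, and each block $i$ two decoy variables $u_i,v_i$. Define
\[
f(a,b,y,u,v)=(-1)^{y_j+u_{i(j)}v_{i(j)}},\qquad\text{where }j=b/a .
\]
A tree can read the $2k-1$ bits of $(a,b)$ and then the three relevant variables, so $\PDT(f)\le2k+2$. We will see that a greedy tree instead visits the decoys of every block.

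Consider any restriction $g$ of $f$ in which, for each block $i$, at most one of the parities $u_i$, $v_i$, $u_i+v_i$ has been fixed, and nothing else has been fixed. Call a block \emph{fresh} if none of its parities has been fixed. Let $D_i$ be the Fourier support of the restriction of $(-1)^{u_iv_i}$. For a fresh block, $D_i$ consists of all four linear functionals of $(u_i,v_i)$. Otherwise $|D_i|=1$, since a boolean function of one bit is a signed character. The Fourier support of $g$ is the disjoint union
\begin{equation}\label{eq:support}
\bigcup_{j\in F}W_j\times\{e_j\}\times D_{i(j)} .
\end{equation}
In particular, $f$ itself has sparsity $4q^2$.

\begin{claim}\label{claim:decoy}
If $\gamma$ is one of the three nonzero parities of a fresh block, then $\fold(g,\gamma)=16Cq$. Every other $\gamma\ne0$ satisfies $\fold(g,\gamma)\le8q$.
\end{claim}

\begin{proof}
Write $\gamma=(\alpha,\eta,\delta)$ according to the three factors in \eqref{eq:support}.
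\begin{itemize}[leftmargin=1.7cm]
\item[\textbf{Case 1:}] $\eta\ne0$.

Nothing folds unless $\eta=e_j+e_{j'}$ for some $j\neq j'$, and then only the parts $j$ and $j'$ are involved. By Claim~\ref{claim:spread}, $|W_j\cap(W_{j'}+\alpha)|\le2$. So each of the two parts contributes at most $8$ elements, and $\fold(g,\gamma)\le16\le8q$.

\item[\textbf{Case 2:}] $\eta=0$ and $\alpha\ne0$.

Part $j$ contributes only if $\alpha\in W_j$. This holds for at most two parts, each of size at most $4q$.

\item[\textbf{Case 3:}] $\eta=0$ and $\alpha=0$.

Part $j$ contributes only if the nonzero vector $\delta$ lies in $D_{i(j)}+D_{i(j)}$. This means that $i(j)$ is fresh and $\delta$ is one of its parities. In that case all $4q$ elements fold in each of the $4C$ parts of this block, and no other elements do. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Suppose that the current restriction has the form above and has a fresh block. It is nonconstant, and a $C$-greedy tree must query a direction with fold at least $16q$. By Claim~\ref{claim:decoy}, this direction is a parity of a fresh block. Either answer leaves a restriction of the same form with one fresh block fewer. Initially all $m=q/(4C)$ blocks are fresh, so every path has length at least $m$.
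\end{proof}

\begin{remark}
The same lower bound holds if each query is chosen to minimize the sparsity of the resulting restriction, whether for the worse answer, the better answer, or on average. Indeed, a parity of a fresh block lowers the sparsity by exactly $12Cq$, and any other query lowers it by at most $8q$.

Conversely, each query of a $C$-greedy tree lowers the dimension of the span of the Fourier support. Sanyal \cite{San19} proved that this dimension is $O(\sqrt{|\cS|}\log|\cS|)$ for every boolean function. So for constant $C$, Theorem~\ref{thm:greedy} is optimal up to a logarithmic factor.
\end{remark}

\section{Conclusion}\label{sec:conc}

The worst-case cost of the greedy algorithm is now known up to a logarithmic factor. We have not determined the smallest possible value of $\fold(f)$. In particular, it remains open whether boolean functions can have $\fold(f)=|\cS|^{o(1)}$. The only general lower bounds we know of are constants \cite{MS20}.

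We close by showing that the fold can even be bounded if $f$ may vanish on a small fraction of its inputs. Any lower bound that grows with $|\cS|$ must therefore fail for functions that are only almost boolean. The proof rests on the classical evaluation of Gold sums \cite{Gol68}.

\begin{proposition}
For every $q=2^k\ge 2$ and every odd $m\ge1$, there is a $\{-1,0,1\}$-valued function $f$ that vanishes on exactly a $1/q$ fraction of its inputs, has sparsity $(q-1)q^m$, and satisfies $\fold(f)\le4(q+1)$.
\end{proposition}

\begin{proof}
Let $F\subseteq K$ be fields of sizes $q$ and $q^m$, and let $\tau:K\to F$ be the relative trace. Note that $\tau(1)=1$. For $a,b\in K$ with $\Tr_K(a)=1$, and for bits $y_\mu$ indexed by $\mu\in F\setminus\{0\}$, set
\[
f(a,b,y)=\sum_{\mu\ne0}(-1)^{y_\mu}g_\mu(a,b),
\qquad
g_\mu(a,b)=q^{-(m+1)/2}\sum_{t\in K}(-1)^{\Tr_K(\mu at^{q+1}+bt)} .
\]
Since $\gcd(q+1,q^m-1)=1$, there is a unique $r\in K$ with $ar^{q+1}=1$. Substituting $t=rz$ turns the exponent into the quadratic form $\Tr_K(\mu z^{q+1}+brz)$. Its polar form has radical $\{z\in K:z^{q^2}=z\}=F$, and on $F$ the quadratic form equals $\Tr_F((\sqrt\mu+\tau(br))z)$. By Fact~\ref{fct:gauss}, $g_\mu(a,b)=\pm1$ if $\mu=\tau(br)^2$, and $g_\mu(a,b)=0$ otherwise. Thus $f=0$ when $\tau(br)=0$, which holds for a $1/q$ fraction of the inputs, and $f=\pm1$ elsewhere.

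The Fourier support consists of the $(q-1)q^m$ vectors $(\mu t^{q+1}+\F_2,\,t,\,e_\mu)$. Consider a direction $(w+\F_2,u,\eta)\ne0$ with nonzero fold. If $\eta=e_\mu+e_{\mu'}$ with $\mu\ne\mu'$, then the folding pairs correspond to the solutions $t$ of
\[
\mu t^{q+1}+\mu'(t+u)^{q+1}\in\{w,w+1\}.
\]
There are at most $2(q+1)$ solutions, so the fold is at most $4(q+1)$. If $\eta=0$, then $u\ne0$, and with $z=t/u$ the condition becomes
\[
\mu(z^q+z+1)=w'/u^{q+1}\qquad\text{for some }w'\in\{w,w+1\}.
\]
Applying $\tau$ shows that $w'$ determines $\mu$. There are then at most $q$ choices of $z$, so the fold is at most $2q$.
\end{proof}

\end{document}
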